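\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\XX}{\mathcal X}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\adj}{adj}

\title{On the Neumann eigenvalues of a domain with a narrow slit:\\
power series in any dimension, their convergence and divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A smooth body with a nondegenerate rim is compressed in one direction by a
factor $\e$ and removed from a domain in $\R^n$, $n\ge2$. It is proved that
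every Neumann eigenvalue of the resulting domain has a complete expansion in
integer powers of $\e$, whatever the multiplicity of its limit. For $n=2$ the
series converges if the boundary of the body is analytic near the two ends of
the slit. Neither condition in this statement can be dropped: in the plane the
series generically diverges in every regularity class wider than the analytic
one, and for $n\ge3$ it can diverge for a strictly convex analytic body.

Bibliography: 12 titles.
\end{abstract}

\section*{Introduction}

Complete asymptotics for elliptic problems in a plane domain with a slit of
width $\e$ go back to Il'in \cite{Il}. Gadyl'shin and Il'in treated the
Dirichlet eigenvalues in \cite{GI1} and the Neumann eigenvalues in \cite{GI}.
The main theorem of \cite{GI} gives an asymptotic power series when the domain
is two-dimensional, the limiting eigenvalue is simple, and the ends of the slit
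are exact parabolas. We remove these three restrictions and then study whether
the series converges. In particular, the eigenvalue series of \cite{GI} turns
out to be convergent, although the perturbation is singular.

Uniform expansions for potential flow were constructed by Geer and Keller
\cite{GK} for a thin airfoil, and by Ershov and Krutova \cite{EK} for a thin
neighbourhood of a disc in $\R^3$. A recent abstract treatment of the leading
term for multiple eigenvalues is \cite{BORS}. Convergent expansions are known
for holes shrinking to a point; see \cite{La}. We know of no earlier
convergence or divergence theorem for the eigenvalues in the case of a narrow
slit.

Instead of matching an outer and an inner expansion, we take a square root of
the normal coordinates, branched along a ``focal'' submanifold inside the slit.
In the plane, the first approximation to this is Lighthill's shift by half the
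radius of curvature of the leading edge \cite{Li}. The proofs of divergence use
polynomial dependence of the coefficients on the data, an idea employed for
normal forms by P\'erez-Marco \cite{PM}, following Ilyashenko.

\section{Setting of the problem and main results}

We write $x=(x',x_n)\in\R^n$, $n\ge2$. Let $\Omega\subset\R^n$ and
$D\subset\{x_n=0\}$ be bounded domains with $C^\infty$ boundaries $\Gamma$ and
$E$, let $\overline D\subset\Omega$, and put
$\Omega_0=\Omega\setminus\overline D$. Near $E$ we use coordinates $(s,z)$.
Here $s\in E$ is the point nearest to $x'$, and $z=\rho+\ii x_n$, where $\rho$
is the signed distance from $x'$ to $E$, positive in $D$. Put
$$
z=w^2,\qquad w=t+\ii\tau,\qquad \tau\ge0 .
$$
Adjoin to $\Omega_0$ the boundary $\Gamma$, the two faces $D_\pm$ of the cut,
and $E$, and take $(s,t,\tau)$ as smooth coordinates near $E$. This gives a
compact smooth manifold $M$ with boundary $\Gamma\cup S$, where
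$S=D_+\cup E\cup D_-$. The natural map $F_0:M\to\R^n$ is smooth. For a function
$f$ on $S$ with values $f_\pm$ on the faces we set
$\int_Sf\,dx'=\int_D(f_+-f_-)\,dx'$.

A \emph{profile} is a real function $h\in C^\infty(S)$. It is
\emph{admissible} if $h_+>h_-$ in $D$ and $g:=\partial_th|_E>0$. For such $h$
the slit and the perturbed domain are
$$
\omega_\e=\{x:\ x'\in D,\ \e h_-(x')<x_n<\e h_+(x')\},\qquad
\Omega_\e=\Omega\setminus\overline\omega_\e .
$$
The map $X_\e=F_0+\e he_n$ is a diffeomorphism of $S$ onto $\partial\omega_\e$
for $\e>0$. Admissibility means that $\omega_1$ is a smooth body whose normal
curvature in the vertical direction does not vanish over $E$. By the Morse
lemma, every smooth convex body of positive curvature is of this form. The case
of \cite{GI} is $n=2$, $h=gt$ near $E$.

We consider, in the weak sense in $H^1(\Omega_\e)$, the problem
\begin{equation}\label{prob}
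-\Delta\phi=\lambda\phi\quad\text{in }\Omega_\e,\qquad
\partial_\nu\phi=0\quad\text{on }\partial\Omega_\e .
\end{equation}
It is called perturbed for $\e>0$ and limiting for $\e=0$. Throughout,
$\lambda_0$ is a limiting eigenvalue of multiplicity $m$. By
Lemma~\ref{reg} below, each limiting eigenfunction $u$ is smooth on $M$. The
function $d(u)=\partial_tu|_E$ is the coefficient of its singularity
$\re z^{1/2}$.

\begin{theorem}\label{th1}
Let $n\ge2$ and let $h$ be admissible. Exactly $m$ eigenvalues
$\lambda_\e^{(1)}\le\dots\le\lambda_\e^{(m)}$ of \eqref{prob} tend to
$\lambda_0$ as $\e\to0$, and the following holds.

a) They have asymptotic expansions
\begin{equation}\label{ser}
\lambda_\e^{(k)}\sim\lambda_0+\sum_{j\ge1}\e^j\lambda_j^{(k)} .
\end{equation}

b) There are diffeomorphisms $F_\e:M\to\overline\Omega_\e$, forming with $F_0$
a smooth family for $0\le\e\le\e_0$, and functions $u_j^{(k)}\in C^\infty(M)$
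with the following property. For each $N$ the $m$ functions
\begin{equation}\label{fun}
\sum_{j<N}\e^ju_j^{(k)}\circ F_\e^{-1}
\end{equation}
are orthonormal in $L^2(\Omega_\e)$ up to $O(\e^N)$, and the $k$th of them lies
within $O(\e^N)$, in $H^1(\Omega_\e)$, of the span of the eigenfunctions whose
eigenvalues have the same series as $\lambda_\e^{(k)}$.

c) The numbers $\lambda_1^{(k)}$ are the eigenvalues of the form
$$
Q(u,v)=\int_Sh\,(\lambda_0uv-\nabla_{x'}u\cdot\nabla_{x'}v)\,dx'
$$
on the limiting eigenspace. If $m=1$ and $h|_E=0$, then
\begin{equation}\label{l2}
\lambda_2=\frac\pi8\int_E\big(g\,d(u_0)\big)^2ds
+\frac{\lambda_1}2\int_Shu_0^2\,dx'+Q(u_0,u_1).
\end{equation}
\end{theorem}

For $n=2$ the integral over $E$ is a sum over the two ends. It is the term that
was shown in \cite{GI} to be missed by regular perturbation theory.

\begin{theorem}\label{th2}
Let $n=2$, and let $h$ be admissible and analytic in $t$ near the two points of
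$E$. Then for small $\e>0$ the series \eqref{ser} converge to
$\lambda^{(k)}_\e$. Moreover, $F_\e$ and $u_j^{(k)}$ can be chosen so that
$\sum_j\e^ju_j^{(k)}$ converge in $C^\infty(M)$, and their sums composed with
$F_\e^{-1}$ are orthonormal eigenfunctions.
\end{theorem}

\begin{theorem}\label{th3}
Let $\XX$ be a Fr\'echet space of profiles continuously embedded in
$C^\infty(S)$. Assume one of the following.

a) $n=2$, the space $\XX$ contains all analytic profiles, and $d(u)\not\equiv0$
for some eigenfunction $u$ associated with $\lambda_0$.

b) $n\ge3$, $\Omega=\{|x|<R_0\}$ with $R_0>1$, $D=\{|x'|<1\}$, and $\lambda_0$
is the least positive eigenvalue (which is simple). The space $\XX$ contains
all polynomials on $S$, identified with the unit sphere by vertical projection.

Then for all admissible $h\in\XX$ outside a meagre set, at least one of the
series \eqref{ser} has radius of convergence zero.
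\end{theorem}

In both cases the admissible profiles form a nonempty open subset of $\XX$. In
a) the space $\XX$ may be $C^\infty(S)$, a Gevrey space, or even a
quasianalytic one. The condition on $d$ holds for infinitely many eigenvalues
of any $\Omega_0$ (Remark~\ref{many}). In b) one may take for $\XX$ the
restrictions to $S$ of entire functions. This gives divergence for strictly
convex analytic bodies $\omega_1$ arbitrarily close to the unit ball.

Theorem~\ref{th1} occupies \S\S\,2--5. Theorem~\ref{th2} is proved in \S\,6,
and the two cases of Theorem~\ref{th3} in \S\S\,7 and 8. Below, a smooth
function of $\e\ge0$ and other variables is called \emph{flat} if its Taylor
series in $\e$ at $\e=0$ vanishes. A \emph{Borel sum} of a formal series is any
smooth function with this Taylor series.

\section{The limiting problem}

Let $a_0(u,v)=\int_{\Omega_0}\nabla u\cdot\nabla v\,dx$ and
$b_0(u,v)=\int_{\Omega_0}uv\,dx$. Near $E$ the Euclidean metric is
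$|dz|^2+G_{ab}(s,\rho)\,ds^ads^b$. With respect to $ds\,dt\,d\tau$ the two
forms therefore have the densities
\begin{equation}\label{lim}
\big(\nabla_wu\cdot\nabla_wv+4|w|^2G^{ab}\partial_au\,\partial_bv\big)
\sqrt{\det G},\qquad 4|w|^2uv\sqrt{\det G}.
\end{equation}
The Poincar\'e and trace inequalities in the half-discs $s=\mathrm{const}$ show
that the norm of $H^1(\Omega_0)$ controls those of $L^2(M)$ and
$L^2(\partial M)$. Hence a functional $\ell(v)=\int_Mfv+\int_{\partial M}f'v$
with smooth densities $f,f'$ is bounded on $H^1(\Omega_0)$. We call such
functionals \emph{smooth}.

The next lemma expresses the known absence of logarithms at the edge of a crack;
compare \cite{CDD}.

\begin{lemma}\label{reg}
If $u\in H^1(\Omega_0)$ and the functional $(a_0-\lambda b_0)(u,\cdot)$ is
smooth, then $u\in C^\infty(M)$.
\end{lemma}

\begin{proof}
Only a neighbourhood of $E$ needs attention. In the variables $(s,z)$ the form
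$a_0$ is uniformly elliptic with smooth coefficients, and the domain is locally
invariant under translations in $s$. All $s$-derivatives of a smooth functional
are locally bounded on $H^1(\Omega_0)$. Difference quotients in $s$ thus show
that every $\partial_s^\beta u$ is locally in $H^1(\Omega_0)$, up to $E$, and
hence in $L^2_sH^1_w$.

Suppose that all $\partial_s^\beta u$ are locally in $L^2_sH^l_w$, $l\ge1$. By
\eqref{lim}, $\Delta_wu$ is a combination, with smooth coefficients, of $1$,
$u$, $\nabla_wu$ and $s$-derivatives of $u$. Also $\partial_\tau u|_{\tau=0}$
is smooth. So $\Delta_w\partial_s^\beta u\in L^2_sH^{l-1}_w$, and the local
estimate for the plane Neumann problem gives
$\partial_s^\beta u\in L^2_sH^{l+1}_w$. The lemma follows by induction.
\end{proof}

\begin{lemma}\label{low}
The limiting spectrum is discrete. For every $l$, the lower limit as $\e\to0$
of the $l$th perturbed eigenvalue is at least the $l$th limiting eigenvalue.
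\end{lemma}

\begin{proof}
We argue as in \cite[\S\,2]{GI}. Let
$\Pi_\delta=\{\operatorname{dist}(x',D)<\delta,\ |x_n|<\delta\}$ and fix a
small $\delta_0$. For small $\e\ge0$ a vertical line meets
$\Pi_{\delta_0}\cap\Omega_\e$ in at most two intervals, each of length at least
$\delta_0/2$. The one-dimensional embedding $H^1\subset L^\infty$ gives
$$
\|u\|^2_{L^2(\Pi_\delta\cap\Omega_\e)}\le C\delta\|u\|^2_{H^1(\Omega_\e)},
\qquad \delta<\delta_0 .
$$
With Rellich's theorem outside $\Pi_\delta$, this proves compactness of the
embedding $H^1(\Omega_0)\subset L^2$. It also shows that, along a subsequence
of any sequence $\e\to0$, the first $l$ orthonormal eigenfunctions, extended by
zero, converge in $L^2(\Omega)$, and weakly in $H^1$ outside each $\Pi_\delta$.
The limits are orthonormal and belong to $H^1(\Omega_0)$. Lower semicontinuity
of the Dirichlet integral and the minimax principle finish the proof.
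\end{proof}

\section{The change of variables}

We orient $M$ by means of $F_0$. For a smooth map $F:M\to\R^n$ put, in an
oriented chart,
$$
J=\det dF,\qquad A=J^{-1}\adj(dF)\adj(dF)^T .
$$
Where $J>0$, the Dirichlet integral and the $L^2$ product pull back to the
densities $A\nabla u\cdot\nabla v$ and $Juv$. The Jacobian of $F_0$ vanishes on
$E$. So for an arbitrary smooth family $F_\e$ the matrix $A_\e$ is singular on
$\{\e=0\}\times E$. Our aim is to choose a family for which it is smooth.

\begin{lemma}\label{pert}
If $F$ is replaced by $F+J^2Z$, then $J$ and $A$ are replaced by $J(1+P_1)$ and
$(A+P_2)/(1+P_1)$. Here $P_1,P_2$ are polynomials in $dF$, $dJ$, $Z$, $dZ$ that
vanish for $(Z,dZ)=0$.
\end{lemma}

\begin{proof}
The new differential is $dF+J(2Z\otimes dJ+J\,dZ)$. Hence the increments of the
determinant and of the adjugate matrix are divisible by $J$.
\end{proof}

\begin{lemma}\label{deg}
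Let $\e>0$. If $J>0$ on $M$, $F=F_0$ on $\Gamma$, and $F=X_\e$ on $S$, then $F$
is a diffeomorphism of $M$ onto $\overline\Omega_\e$.
\end{lemma}

\begin{proof}
The map $F|_{\partial M}$ is an orientation preserving diffeomorphism onto
$\partial\Omega_\e$. Since $J>0$, the number of preimages of a point
$x\notin\partial\Omega_\e$ is the winding number of this map about $x$. It is
$1$ in $\Omega_\e$ and $0$ outside. As $F$ is open on the interior of $M$, no
interior point is mapped to $\partial\Omega_\e$.
\end{proof}

\begin{lemma}\label{main}
For admissible $h$ there is a smooth family $F_\e:M\to\R^n$, $0\le\e\le\e_0$,
starting from $F_0$, such that

a) $F_\e=F_0$ near $\Gamma$, $F_\e=X_\e$ on $S$, and $J_\e\ge c\e^2$ with
$c>0$;

b) $A_\e$ and $J_\e$ are smooth on $[0,\e_0]\times M$;

c) their $j$th Taylor coefficients in $\e$ are given by continuous homogeneous
polynomials of degree $j$ in $h\in C^\infty(S)$, with values in $C^\infty$.
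\end{lemma}

\begin{proof}
\emph{Normal coordinates.} For a small smooth function $f:E\to\mathbb C$ let
$P_f(s)$ be the point with coordinates $(s,z)=(s,f(s))$. These points form a
submanifold of codimension two. Let $N_1,N_2$ be its orthonormal normal frame
obtained by projecting $\partial_\rho,e_n$ and orthonormalizing. Put
$$
\Psi_f(s,\zeta)=P_f(s)+N_1(s)\re\zeta+N_2(s)\im\zeta .
$$
For $f=0$ these are the coordinates $(s,z)$. For small $f$ they are coordinates
in a fixed neighbourhood of $E$. Splitting $d\Psi_f$ into its normal and
tangential parts, we find the Euclidean metric in the form
$$
|d\zeta+\ii\zeta\beta|^2+G_{ab}(s,\zeta)\,ds^ads^b,\qquad
\beta=N_2\cdot dN_1=\beta_a(s)\,ds^a ,
$$
with a smooth positive definite matrix $G$ depending on $f$. Substitute
$\zeta=W^2$. The first term becomes $4|W|^2|dW+\frac\ii2W\beta|^2$. Let
$\partial_\vartheta$ be the rotation field of the $W$-plane and
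$D_a=\partial_a-\frac12\beta_a\partial_\vartheta$. In the variables $(s,W)$ the
Dirichlet integral and the $L^2$ product have the densities
\begin{equation}\label{smooth}
\big(\nabla_Wu\cdot\nabla_Wv+4|W|^2G^{ab}D_au\,D_bv\big)\sqrt{\det G},
\qquad 4|W|^2uv\sqrt{\det G}.
\end{equation}
Their coefficients are smooth in a full disc about $W=0$, and depend smoothly
on any parameters in $f$.

\emph{Choice of the branch locus.} For a family $f_\e$ with $f_0=0$ write
$$
\Psi_{f_\e}^{-1}\big(X_\e(s,t)\big)=\big(s_\e(s,t),\zeta_\e(s,t)\big),
\qquad s_0=s,\quad\zeta_0=t^2 .
$$
We seek complex formal series $f_\e=\sum_{j\ge1}\e^jf_j(s)$ and
$W_\e=t+\sum_{j\ge1}\e^jW_j(s,t)$ with smooth coefficients such that
$\zeta_\e=W_\e^2$. Suppose that the terms of order less than $j$ give
$\zeta_\e-W_\e^2=\e^je_j(s,t)+O(\e^{j+1})$. Adding $\e^jf_j$ to $f_\e$ changes
$\zeta_\e$ by $\e^jTf_j+O(\e^{j+1})$. Here $Tf_j$ is the $\zeta$-component of
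the derivative of $f\mapsto\Psi_f^{-1}\Psi_0(s,t^2)$ at $f=0$ in the direction
$f_j$. It is smooth in $(s,t^2)$. Since $\Psi_f(s,0)=\Psi_0(s,f(s))$, we have
$Tf_j=-f_j(s)+O(t^2)$. So the error of order $j$ is removed by the smooth
functions
\begin{equation}\label{rec}
f_j(s)=e_j(s,0),\qquad W_j=\frac{e_j+Tf_j}{2t}.
\end{equation}
At the first step $e_1=\ii h$, whence $W_1(s,0)=\ii g(s)/2$.

Take Borel sums of $f_\e$ and $W_\e$. For $|t|$ small,
$\im W_\e=\e(g/2+O(t)+O(\e))\ge c\e$. For the remaining $t$, the quantity
$|\re W_\e|$ is bounded below when $\e$ is small. Thus
\begin{equation}\label{away}
|W_\e(s,t)+\ii\tau|\ge c\e\qquad(\tau\ge0)
\end{equation}
in a neighbourhood of $E$ that does not depend on $h$.

\emph{Construction of $F_\e$.} In this neighbourhood put
$$
\widetilde F_\e(s,t,\tau)
=\Psi_{f_\e}\big(s_\e(s,t),(W_\e(s,t)+\ii\tau)^2\big).
$$
The maps $(s,t,\tau)\mapsto(s_\e,W_\e+\ii\tau)$ form a smooth family starting
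from the identity. By \eqref{smooth} and \eqref{away}, the coefficients
$\widetilde A_\e,\widetilde J_\e$ are smooth and $\widetilde J_\e\ge c\e^2$.
The discrepancy $X_\e(s,t)-\widetilde F_\e(s,t,0)$ is flat, so it equals
$\widetilde J_\e^{\,2}Z$ with $Z$ flat. Add it to $\widetilde F_\e$. The
boundary values are now exact. By Lemma~\ref{pert} the coefficients stay
smooth, keep their Taylor series, and the Jacobian is still at least $c\e^2$.

Away from $E$ use the map $F_0+\e\widetilde he_n$, where
$h\mapsto\widetilde h$ is a continuous linear extension to $M$ vanishing near
$\Gamma$. Join the two maps by a fixed partition of unity. Since $F_0$ is a
local diffeomorphism off $E$, items a) and b) follow.

The Taylor coefficients were obtained from $h$ by differentiation,
multiplication, extension, restriction to $t=0$, and division by $t$ as in
\eqref{rec}. These operations are continuous in $C^\infty$ and make sense for
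every profile. Only the product $\e h$ enters them, which gives c).
\end{proof}

We identify functions on $M$ and on $\overline\Omega_\e$ by means of $F_\e$ and
put
$$
a_\e(u,v)=\int_MA_\e\nabla u\cdot\nabla v,\qquad b_\e(u,v)=\int_MJ_\e uv .
$$
On $C^\infty(M)$ these forms tend to $a_0,b_0$. Taking the limiting
eigenfunctions as trial functions and using Lemma~\ref{low}, we see that the
$l$th perturbed eigenvalue tends to the $l$th limiting one. This proves the
first assertion of Theorem~\ref{th1}.

\section{Construction and justification of the series}

Let $\sum\e^ja_j$ and $\sum\e^jb_j$ be the Taylor series of the two forms. For
$u\in C^\infty(M)$, integration by parts on $M$ represents $a_j(u,\cdot)$ and
$b_j(u,\cdot)$ as smooth functionals. We always use this representation.

\begin{lemma}\label{formal}
There are formal series $\mu^{(k)}=\lambda_0+\sum_{j\ge1}\e^j\lambda_j^{(k)}$
and $u^{(k)}=\sum\e^ju_j^{(k)}$, $u_j^{(k)}\in C^\infty(M)$, $1\le k\le m$,
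such that
$$
a_\e(u^{(k)},v)=\mu^{(k)}b_\e(u^{(k)},v)\quad(v\in C^\infty(M)),\qquad
b_\e(u^{(k)},u^{(l)})=\delta_{kl}.
$$
The sum $\Lambda_j(h)=\sum_k\lambda_j^{(k)}$ is given by a continuous
homogeneous polynomial of degree $j$ on $C^\infty(S)$.
\end{lemma}

\begin{proof}
Let the row $U_0$ be an orthonormal basis of the limiting eigenspace. We first
solve $a_\e(U,v)=b_\e(U,v)K$ for a row $U=\sum\e^jU_j$ and a matrix
$K=\lambda_0I+\sum_{j\ge1}\e^jK_j$. The equation of order $j$ is
$$
(a_0-\lambda_0b_0)(U_j,v)=b_0(U_0,v)K_j+\ell_j(v),
$$
where $\ell_j$ is a row of smooth functionals determined by the earlier terms.
For $K_j=-\ell_j(U_0^T)$ the Fredholm alternative gives a unique solution in
$H^1(\Omega_0)$ orthogonal to $U_0$. It is smooth by Lemma~\ref{reg}, and it
depends continuously on the densities of $\ell_j$ by the closed graph theorem.
By Lemma~\ref{main}c) and induction, $U_j$ and $K_j$ are continuous homogeneous
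polynomials of degree $j$ in $h$.

Let $B=I+O(\e)$ be the Gram matrix of $U$ for $b_\e$. Then $BK$ is its Gram
matrix for $a_\e$, and so is symmetric. Replacing $U$ by $UB^{-1/2}$ and $K$ by
$B^{1/2}KB^{-1/2}$, we make $U$ orthonormal and $K$ symmetric.

It remains to diagonalize $K$ by an orthogonal matrix over $\R[[\e]]$. If $K$
is not scalar, it is a scalar series plus $\e^p(K'+O(\e))$, with $K'$ symmetric
and not scalar. Successive conjugations by matrices $\exp(\e^jC_j)$, with $C_j$
antisymmetric, remove the blocks between different eigenspaces of $K'$ at each
order. Induction on the size of the matrix then applies. None of these
conjugations changes the trace, so $\Lambda_j=\operatorname{tr}K_j$.
\end{proof}

\begin{proof}[Proof of items a) and b) of Theorem~\ref{th1}]
Denote Borel sums of the series again by $\mu^{(k)},u^{(k)}$, choosing equal
sums for equal series $\mu^{(k)}$. Number them so that
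$\mu^{(1)}\le\dots\le\mu^{(m)}$ for small $\e>0$. The functional
$(a_\e-\mu^{(k)}b_\e)(u^{(k)},\cdot)$ has flat densities. By
Lemma~\ref{main}a), $\|v\|_{H^1(M)}\le C\e^{-1}\|v\|_{H^1(\Omega_\e)}$. Hence
the norm of this functional on $H^1(\Omega_\e)$ is $O(\e^\infty)$.

Expand $u^{(k)}=\sum_lc_{lk}\phi_l$ in an orthonormal basis of perturbed
eigenfunctions, with eigenvalues $\nu_l$. The last estimate means that
\begin{equation}\label{quasi}
\sum_l\frac{(\nu_l-\mu^{(k)})^2}{1+\nu_l}\,c_{lk}^2=O(\e^\infty).
\end{equation}
Except for the $m$ eigenvalues tending to $\lambda_0$, we have
$|\nu_l-\mu^{(k)}|\ge c(1+\nu_l)$. So the other eigenfunctions contribute
$O(\e^\infty)$ to $u^{(k)}$ in $H^1(\Omega_\e)$. The remaining $m\times m$
matrix $C=(c_{lk})$ satisfies
$$
C^TC=I+O(\e^\infty),\qquad
C^T\operatorname{diag}(\lambda_\e^{(l)})\,C
=\operatorname{diag}(\mu^{(k)})+O(\e^\infty).
$$
By the minimax principle, $\lambda_\e^{(k)}=\mu^{(k)}+O(\e^\infty)$. If the
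series for $k$ and $l$ differ, then $|\lambda_\e^{(l)}-\mu^{(k)}|\ge c\e^p$ for
some $p$, and $c_{lk}=O(\e^\infty)$ by \eqref{quasi}. Finally, $u^{(k)}$
differs from \eqref{fun} by $O(\e^N)$ in $H^1(\Omega_\e)$, because $A_\e$ and
$J_\e$ are bounded.
\end{proof}

\begin{remark}\label{curve}
The formal identities above are polynomial in $h$. They remain valid when $h$
is replaced by a polynomial $h_\e$ in $\e$ with admissible constant term, and
the Borel summation and justification are unchanged. The sum of the $m$
eigenvalues then has the expansion $\sum\e^j\Lambda_j(h_\e)$. Also, the
construction and justification of the series work for any family $F_\e$ with
properties a) and b) of Lemma~\ref{main}. By uniqueness of asymptotic
expansions, all such families give the same series \eqref{ser}.
\end{remark}

\section{The first two correction terms}

Let $F_\sigma$ be a smooth family of embeddings of $M$ whose velocity $V$
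vanishes on $\Gamma$ and equals $pe_n$ on $S$. Let $a,b$ be the corresponding
forms, and $L=a-\lambda b$. If $u$ is a fixed function on $M$, the
$\sigma$-derivative of $u\circ F_\sigma^{-1}$ is $-V\cdot\nabla u$. So the
transport formula gives Hadamard's identity
\begin{equation}\label{had}
(\partial_\sigma a-\lambda\partial_\sigma b)(u,v)
=\int_Sp\,(\lambda uv-\nabla u\cdot\nabla v)\,dx'
-L(V\cdot\nabla u,v)-L(u,V\cdot\nabla v),
\end{equation}
where the gradients are Euclidean. We write $\nabla_T$ for the gradient along
the boundary of the slit.

\begin{proof}[Proof of item c) of Theorem~\ref{th1}]
Differentiate the flat function $(a_\e-\mu^{(k)}b_\e)(u^{(k)},u^{(l)})$ and use
\eqref{had} with $\sigma=\e$. The residuals and normal derivatives of the
$u^{(k)}$ are flat, while $V\cdot\nabla u^{(k)}$ grows at most as a power of
$1/\e$. Up to $O(\e^\infty)$ we obtain
\begin{equation}\label{der}
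\begin{aligned}
\delta_{kl}\,\partial_\e\mu^{(k)}={}&\int_Sh\big(\mu^{(k)}u^{(k)}u^{(l)}
-\nabla_Tu^{(k)}\cdot\nabla_Tu^{(l)}\big)dx'\\
&+(\mu^{(l)}-\mu^{(k)})\,
b_\e\big(\partial_\e u^{(k)}-V\cdot\nabla u^{(k)},u^{(l)}\big).
\end{aligned}
\end{equation}
The last term is $O(\e)$. On each face,
\begin{equation}\label{tang}
|\nabla_Tu|^2=|\nabla_{x'}u|^2
-\frac{\e^2(\nabla_{x'}u\cdot\nabla_{x'}h)^2}{1+\e^2|\nabla_{x'}h|^2}.
\end{equation}
Near $E$ we have $\partial_\rho=(2t)^{-1}\partial_t$ and
$dx'=2t(1+O(t^2))\,ds\,dt$. Hence the gradient term in \eqref{der} has the
density
$$
\frac{t\,\Phi(s,t,\e)}{4t^2+\e^2\gamma(s,t)},\qquad
\gamma=h_t^2+4t^2|\nabla_sh|^2>0,
$$
with $\Phi$ smooth. The part of this density that is even in $t$ is bounded
uniformly in $\e$. Dominated convergence gives
$\delta_{kl}\lambda_1^{(k)}=Q(u_0^{(k)},u_0^{(l)})$.

Now let $m=1$ and $h|_E=0$. The density $h(\mu u^2-|\nabla_{x'}u|^2)\,dx'$ is
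smooth on $[0,\e_0]\times S$. Its integral is
$$
\lambda_1+\e\Big(\lambda_1\int_Shu_0^2\,dx'+2Q(u_0,u_1)\Big)+O(\e^2).
$$
The second term of \eqref{tang} contributes $O(\e^2)$ away from $E$. Near $E$
it contributes
$$
\e^2\iint\frac h{2t}\,\frac{u_t^2h_t^2+O(t^2)}{4t^2+\e^2\gamma}\,dt\,ds
=\frac{\pi\e}4\int_Eg^2d(u_0)^2\,ds+o(\e),
$$
as the substitution $t=\e t'$ shows. Comparing with
$\partial_\e\mu=\lambda_1+2\e\lambda_2+O(\e^2)$, we get \eqref{l2}.
\end{proof}

\section{Convergence in the plane}

We use Rellich's theorem \cite[Ch.~VII, \S\,3]{Ka}. It states that, in a
holomorphic family of bounded operators which are self-adjoint for real $\e$,
an isolated eigenvalue of multiplicity $m$ splits into $m$ holomorphic
branches. These have holomorphic eigenvectors, orthonormal for real $\e$. From
now on all forms are extended to complex functions bilinearly.

\begin{lemma}\label{rel}
Let $a_\e,b_\e$ be bounded symmetric forms on a Hilbert space, holomorphic near
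$\e=0$ and real for real $\e$. Let $a_0+b_0$ be the scalar product and let
$b_0$ be compact. Then an eigenvalue of multiplicity $m$ of the problem
$a_0(u,\cdot)=\lambda b_0(u,\cdot)$ continues to $m$ holomorphic eigenvalues,
with holomorphic $b_\e$-orthonormal eigenvectors, provided $\lambda>-1$.
\end{lemma}

\begin{proof}
Let $B_\e$ and $C_\e$ be the operators of $b_\e$ and $a_\e+b_\e$, so that
$C_0=I$. Apply Rellich's theorem to $C_\e^{-1/2}B_\e C_\e^{-1/2}$. Its nonzero
eigenvalues are the numbers $(1+\lambda)^{-1}$. Multiply the eigenvectors by
$(1+\lambda)^{1/2}C_\e^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Near each end, extend $h(t)$ to a holomorphic function $h(w)$. Choose a smooth
field $V:M\to\R^2$ that vanishes near $\Gamma$, equals $he_2$ on $S$, and
equals $\ii h(w)$, in the coordinate $z$, near each end. Put $F_\e=F_0+\e V$.
Near an end this is the holomorphic map
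$$
z=w^2+\ii\e h(w).
$$
The imaginary part of its derivative is $2\tau+\e\re h'(w)$. This is positive
for $\e>0$ in a fixed small half-disc. Elsewhere $F_\e$ is close to a local
diffeomorphism. So Lemma~\ref{deg} applies for small $\e>0$.

By conformal invariance, $A_\e=I$ near the ends. Away from them $A_\e$ is
rational in $\e$, with a denominator that does not vanish at $\e=0$. The weight
$J_\e$ is a quadratic polynomial in $\e$ with smooth coefficients. Thus
$a_\e,b_\e$ are holomorphic families of bounded forms on
$H^1(M)=H^1(\Omega_0)$, and Lemma~\ref{rel} applies.

For complex $\e$ in a fixed small disc, the eigenfunctions solve a uniformly
strongly elliptic Neumann problem on $M$ with smooth coefficients. They are
therefore bounded, and hence holomorphic, in every $C^l(M)$. For small $\e>0$
the order of the analytic branches does not change, so they are the functions
$\lambda_\e^{(k)}$.
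\end{proof}

\section{Divergence in the plane}

In both cases of Theorem~\ref{th3} we prove generic divergence of the series
$\sum\e^j\Lambda_j(h)$. This suffices, since it is the sum of the $m$ series
\eqref{ser}.

\begin{lemma}\label{baire}
Suppose that $\sum\e^j\Lambda_j(h)$ has a positive radius of convergence for
all $h$ in a nonmeagre subset of $\XX$. Then for each $h_0\in\XX$ there is
$r_0>0$ such that
$$
\sum_j\e^j\,d\Lambda_j(h_0)[p],\qquad \sum_j\e^j\,d^2\Lambda_j(h_0)[p,p']
$$
converge in the disc $|\e|<r_0$ for all $p,p'\in\XX$.
\end{lemma}

\begin{proof}
One of the closed sets $\{h:|\Lambda_j(h)|\le N^j\text{ for all }j\ge1\}$
contains a ball $\|h-h_*\|\le1$ of a continuous seminorm. The symmetric
$j$-linear form of $\Lambda_j$ is
$$
\check\Lambda_j(h_1,\dots,h_j)=\frac{j^j}{j!}\sum_{I\subset\{1,\dots,j\}}
(-1)^{j-|I|}\Lambda_j\Big(h_*+\frac1j\sum_{i\in I}h_i\Big).
$$
Hence $|\check\Lambda_j|\le(2eN)^j$ when all $\|h_i\|\le1$. We may take
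$r_0^{-1}=2eN(1+\|h_0\|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3} in case a)]
We may assume that $D=(-1,1)$ and that $d(u)\ne0$ at the left end. Near $S$ use
the coordinate $\vartheta=\theta+\ii y$, $\theta\in\R/2\pi\mathbb Z$, $y\ge0$,
in which $F_0=-\cos\vartheta$. Take the elliptic profile $h_0=\sin\theta$. In
\S\,6 we can then choose $F_\e=-\cos\vartheta+\ii\e\sin\vartheta$ near the
whole of $S$.

There the eigenfunctions satisfy
$\Delta u^{(k)}+\lambda^{(k)}_\e J_\e u^{(k)}=0$ and
$\partial_yu^{(k)}|_{y=0}=0$, with $J_\e$ entire in $(\theta,y,\e)$. Solutions
of an elliptic Neumann problem with analytic data are analytic up to the
boundary, with estimates depending only on bounds for the data and the solution
\cite[Ch.~6]{Mo}. Therefore
$$
q(\theta,\e)=\sum_k\big(\partial_\theta u^{(k)}|_{y=0}\big)^2
$$
is holomorphic for $|\im\theta|<2y_1$, $|\e|<\e_1$, with some $y_1,\e_1>0$. By
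hypothesis $q(0,0)>0$. Put $\e=\tanh\alpha$, and decrease $\e_1$ so that
$|\alpha|<y_1$.

For small $\delta>0$ let $p=\sin\theta/(\cosh\delta-\cos\theta)$. Apply \S\,6
to $h_0+\sigma p$, with $V$ affine in $\sigma$. The sum of the $m$ eigenvalues
is a trace over a Riesz projection, so it is holomorphic in $(\e,\sigma)$ near
$(0,0)$. Its $\sigma$-derivative at $\sigma=0$ is
$\sum\e^jd\Lambda_j(h_0)[p]$. By \eqref{had}, for small $\e>0$ this equals
$$
\e\int_0^{2\pi}p\sin\theta\sum_k\lambda^{(k)}_\e(u^{(k)})^2\,d\theta
-\e\int_0^{2\pi}p\,q\,K\,d\theta,\qquad
K(\theta)=\frac{\sin\theta}{\sin^2\theta+\e^2\cos^2\theta}.
$$
The first integral is holomorphic for $|\e|<\e_1$.

In the second integral take $0<\alpha<\delta$ and move the contour to
$\im\theta=y_1$. We cross the poles $\ii\alpha$, $\pi+\ii\alpha$ and
$\ii\delta$. The residue of $K$ is $\frac12\cosh\alpha$ at $\pm\ii\alpha$ and
$-\frac12\cosh\alpha$ at $\pi+\ii\alpha$. The residue of $p$ is $1$ at
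$\pm\ii\delta$. Up to a function holomorphic for $|\e|<\e_1$, the integral is
thus
$$
\pi\ii\cosh\alpha\;p(\ii\alpha)\,q(\ii\alpha,\e)
+2\pi\ii\,K(\ii\delta)\,q(\ii\delta,\e).
$$
This is meromorphic in $\alpha$. At $\alpha=-\delta$ its residue is
$$
\pi\cosh\delta\,\big(q(\ii\delta,-\tanh\delta)+q(-\ii\delta,-\tanh\delta)\big),
$$
which is nonzero for small $\delta$. So the radius of convergence of
$\sum\e^jd\Lambda_j(h_0)[p]$ is at most $\tanh\delta$. Since $\delta$ is
arbitrarily small, the conclusion of Lemma~\ref{baire} fails, and hence so does
its hypothesis.
\end{proof}

\begin{remark}\label{many}
Let $\chi$ be a cut-off function equal to one near zero. Green's formula with
$\chi(|z|)\re z^{-1/2}\in L^2(\Omega_0)$ extends the value of $d$ at an end to
a functional continuous in the graph norm of the limiting operator. If it
vanished on all but finitely many eigenspaces, it would be continuous in $L^2$.
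The functions $\chi(|z|/\delta)\re z^{1/2}$, $\delta\to0$, show that it is not.
\end{remark}

\section{Divergence in higher dimensions}

In this section we are in case b) of Theorem~\ref{th3}. We perturb an oblate
spheroid by a spherical harmonic of large degree $k$, and show that the second
variation of the eigenvalue has a pole at distance $O(k^{-1/2})$ from $\e=0$.

Write the points of $S$ as $\xi=(\xi',\xi_n)=(\varpi\cos\theta,\sin\theta)$,
where $\varpi\in\mathbb S^{n-2}$ and $|\theta|\le\pi/2$. Spheroidal coordinates
$(\xi,y)$, defined by $F_0=(\xi'\cosh y,\xi_n\sinh y)$, give a smooth collar of
$S$ in $M$. Near $E$ we have $w=\sqrt2\sin\frac{\theta+\ii y}2$. For the
profile $h_0=\xi_n$ and $0\le y\le y_0$, with $y_0$ small, take
$$
F_\e=\frac{\big(\xi'\cosh(y+\alpha),\ \xi_n\sinh(y+\alpha)\big)}{\cosh\alpha},
\qquad \e=\tanh\alpha .
$$
This map has the form $F_0+\e V$. Extend it to $M$ by cutting off $V$ with a
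function of $y$. In the collar, the densities of $a_\e$ and $b_\e$ with respect
to $d\theta\,dy\,d\varpi$ are
\begin{equation}\label{sph}
\Big(u_\theta v_\theta+u_yv_y+\big(\tan^2\theta+\tanh^2(y+\alpha)\big)
\nabla_\varpi u\cdot\nabla_\varpi v\Big)r^{n-2},\qquad \kappa\,uv\,r^{n-2},
\end{equation}
where
$$
r=\cos\theta\,(\cosh y+\e\sinh y),\qquad
\kappa=\frac{\sin^2\theta+\sinh^2(y+\alpha)}{\cosh^2\alpha},\qquad
\kappa|_S=\xi_n^2+\e^2|\xi'|^2 .
$$
Thus $F_\e$ has properties a) and b) of Lemma~\ref{main}, and $A_\e,J_\e$ are
holomorphic in $\e$.

Fix real normalized spherical harmonics $Y_k(\varpi)$ of degree $k$. Let
$\HH_k\subset H^1(\Omega_0)$ consist of the functions $v(|x'|,x_n)Y_k(\varpi)$.
We denote such a function and its first factor by the same letter, and its norm
by $\|v\|$. The decomposition in spherical harmonics is orthogonal for $a_\e$
and $b_\e$. On $\HH_k$, the product $\nabla_\varpi u\cdot\nabla_\varpi v$ is
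replaced by $k(k+n-3)uv$. So the forms are bounded and holomorphic on each
$\HH_k$. The equation for an element of $\HH_k$ is elliptic in $(\theta,y)$
near $E$, and elliptic in all variables elsewhere. Hence, for small complex
$\e$, solutions with smooth data are smooth on $M$, with estimates uniform in
$\e$.

\begin{lemma}\label{ball}
The eigenvalue $\lambda_0$ is simple, its eigenfunction $u_0$ belongs to
$\HH_0$, and $c_0:=\partial_\theta u_0|_E\ne0$.
\end{lemma}

\begin{proof}
The eigenfunctions even in $x_n$ are those of the ball $\Omega$. The odd ones
solve the problem in the half-ball with the Dirichlet condition on
$\{x_n=0,\ |x'|>1\}$ and the Neumann condition elsewhere. The first eigenvalue
of this mixed problem is positive and simple. Its eigenfunction is positive,
and hence rotation invariant.

This eigenvalue strictly increases if the Dirichlet condition is imposed on $D$
as well. It then becomes the first positive Neumann eigenvalue of the ball,
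which has an eigenfunction odd in $x_n$. So the first mixed eigenvalue is
$\lambda_0$, and it is simple. By \eqref{sph}, the even extension of $u_0$ in
$y$ solves an elliptic equation in a full disc about $\theta=y=0$. It is odd in
$\theta$ and nonnegative for $\theta>0$. Hopf's lemma gives $c_0>0$.
\end{proof}

By Lemma~\ref{rel} applied in $\HH_0$, the pair $\lambda_0,u_0$ continues
holomorphically to a disc $|\e|<\e_1$. We denote the continuation by
$\lambda,u$; here $u\in C^\infty(M)$ and $b_\e(u,u)=1$. Put
$L=a_\e-\lambda b_\e$, and let $L_k:\HH_k\to\HH_k'$ be the corresponding
operator. Since $b_0\le Ck^{-2}a_0$ on $\HH_k$, this operator is invertible at
$\e=0$ for large $k$.

For a real polynomial $R$ in one variable put
$$
P=R(\sqrt k\,\xi_n)\,|\xi'|^kY_k(\varpi),\qquad p_\e=(\kappa|_S)^2P .
$$
Then $p_\e$ is a polynomial in $(\e,\xi)$. Define the smooth functional
\begin{equation}\label{f}
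f(v)=\e\int_S\kappa P\,(\lambda\kappa uv-u_\theta v_\theta)\,dx',
\qquad dx'=\cos^{n-2}\theta\,\sin\theta\,d\theta\,d\varpi .
\end{equation}

\begin{lemma}\label{second}
For large $k$, the series $\frac12\sum_j\e^jd^2\Lambda_j(h_0)[p_\e,p_\e]$ is
the Taylor series of $-f(L_k^{-1}f)$ plus a function holomorphic for
$|\e|<\e_1$. The number $\e_1$ does not depend on $k$.
\end{lemma}

\begin{proof}
Let $Z=\e\kappa^2\chi(y)Pe_n$, where $\chi$ is a cut-off function supported in
the collar. There $J_\e$ is $\kappa$ times a nonvanishing density. By
Lemma~\ref{pert}, for small $\sigma$ the family $F_\e+\sigma Z$ has properties
a) and b) of Lemma~\ref{main} for the profile $h_0+\sigma p_\e$. By the same
lemma its forms satisfy
$$
a_{\e,\sigma}-\lambda b_{\e,\sigma}=L+\sigma L'+\sigma^2L''+\cdots,
$$
where $L',L''$ have smooth coefficients holomorphic for $|\e|<\e_1$. The
coefficients of the powers of $\e$ are polynomials in $\sigma$. Write the
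formal eigenpair of \S\,4 as $\lambda+\sigma\lambda'+\sigma^2\lambda''+\cdots$
and $u+\sigma u'+\cdots$. By Remark~\ref{curve}, the series in the lemma is
$\lambda''$.

The function $\psi=Z\cdot\nabla u$ is smooth and holomorphic for $|\e|<\e_1$,
because $J_\e\,\partial/\partial x_n$ is a smooth vector field polynomial in
$\e$. Identity \eqref{had} for $\e>0$, followed by analytic continuation, gives
$$
L'(u,v)=f(v)-L(\psi,v).
$$
Hence $\lambda'=L'(u,u)=f(u)=0$, since $Y_k$ has mean zero. The equations of
orders $\sigma$ and $\sigma^2$ now yield
$$
L(u',\cdot)=-L'(u,\cdot),\qquad \lambda''=L''(u,u)+L'(u,u').
$$
As $\lambda_0$ is simple, the first equation determines $u'$ up to a formal
multiple of $u$, which does not affect the second. We may thus take
$u'=\psi-L_k^{-1}f$, and we obtain
$$
\lambda''=L''(u,u)+2f(\psi)-L(\psi,\psi)-f(L_k^{-1}f).
$$
\end{proof}

The limit of large $k$ is described by a shifted harmonic oscillator. Let
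$\HH_\infty$ be the space of functions on the half-plane $\zeta_2>0$ with
$\int(|\nabla v|^2+|\zeta|^2|v|^2)\,d\zeta<\infty$. For $\eta\in\mathbb C$ put
\begin{align*}
\LL_\eta(v,v')&=\int\Big(\nabla v\cdot\nabla v'
+\big(\zeta_1^2+(\zeta_2+\eta)^2\big)vv'\Big)d\zeta,\\
f_R(v)&=\int_\R v(s,0)\,\frac d{ds}\Big(s(s^2+\eta^2)R(s)e^{-s^2/2}\Big)ds .
\end{align*}
The form $\LL_0$ is coercive and $\LL_\eta-\LL_0$ is compact. By the analytic
Fredholm theorem, $\LL_\eta^{-1}$ is meromorphic in $\mathbb C$.

\begin{lemma}\label{model}
For some real polynomial $R$, the function
$m_\infty(\eta)=f_R(\LL_\eta^{-1}f_R)$ has a pole $\eta_*$.
\end{lemma}

\begin{proof}
The function $\varphi(s)=e^{s^2/2}\int_s^\infty e^{-x^2}dx$ satisfies
$\varphi''=(1+s^2)\varphi$. The function $e^{s^2/2}\varphi'(s)$ is real entire
of finite order. It equals $-1$ at $0$ and tends to $-\frac12$ as
$s\to+\infty$. So it is not the exponential of a polynomial, and by Hadamard's
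factorization theorem it has a zero $\eta_*$. Then
$e^{-\zeta_1^2/2}\varphi(\zeta_2+\eta_*)$ belongs to $\ker\LL_{\eta_*}$. Thus
$\eta_*$ is a pole of $\LL_\eta^{-1}$. The leading Laurent coefficient $B\ne0$
is symmetric, and its range lies in $\ker\LL_{\eta_*}$.

Put $\eta=\eta_*$. Suppose that $v\in\ker\LL_{\eta_*}$ and $f_R(v)=0$ for all
$R$. The Hermite functions span a dense subspace of the Schwartz space, so
$s(s^2+\eta_*^2)\partial_sv(s,0)=0$. Thus $v(\cdot,0)\in H^{1/2}(\R)$ is
piecewise constant, and hence zero. The Hermite coefficients of $v$ in
$\zeta_1$ then solve ordinary differential equations with zero Cauchy data, so
$v=0$.

If $f_R(Bf_R)=0$ for all real $R$, polarization gives $f_R(Bf_{R'})=0$ for all
$R,R'$. By the previous paragraph $Bf_{R'}=0$. By symmetry, every $f_{R'}$ then
vanishes on the range of $B$, so $B=0$. This contradiction proves the lemma.
\end{proof}

\begin{lemma}\label{pole}
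For this $R$ and all large $k$, the function $f(L_k^{-1}f)$ is meromorphic in
the disc $|\e|<2|\eta_*|/\sqrt k$ and has a pole there.
\end{lemma}

\begin{proof}
Put $\e=\eta/\sqrt k$ with $|\eta|\le2|\eta_*|$, and
$(\theta,y)=\zeta/\sqrt k$. Let $\Pi_k$ be the image in the $\zeta$-plane of
the rectangle $\Pi=\{|\theta|<y_0,\ 0<y<y_0\}$. By \eqref{sph} with $\e=0$ and
the Poincar\'e inequality,
\begin{equation}\label{osc}
\int_{\Pi_k}\big(|\nabla_\zeta v|^2+(1+|\zeta|^2)|v|^2\big)d\zeta
\le C\|v\|^2,\qquad v\in\HH_k .
\end{equation}

Outside $\Pi$ the coefficients of $a_\e$ differ by $O(\e)$ from uniformly
elliptic ones of $a_0$. In $\Pi$ the weight $r^{n-2}$ changes by a factor
$1+O(\e)$, and
\begin{gather*}
r^{n-2}=1+O(\theta^2+y^2+|\e|^2),\qquad \kappa=O(\theta^2+y^2+|\e|^2),\\
\tanh^2(y+\alpha)-\tanh^2y=2\e y+\e^2+O\big(|\e|(y+|\e|)^3\big).
\end{gather*}
After multiplication by $k(k+n-3)$, the resulting remainders in the potential
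are at most $Ck^2(|\e|(\theta^2+y^2)+|\e|^4)$. Also $b_\e$ has norm $O(k^{-2})$
on $\HH_k$. With \eqref{osc} this gives
\begin{equation}\label{resc}
L(v,v')=(a_0+b_0)(v,v')+\int_{\Pi_k}(2\eta\zeta_2+\eta^2)vv'\,d\zeta
+O(k^{-1/2})\|v\|\|v'\| .
\end{equation}
So for large $k$ the operator $L_k$ is Fredholm of index zero, and its inverse
is meromorphic in the disc.

Let $v_k\in\HH_k$ be bounded and $\eta_k\to\eta$. By \eqref{osc}, a subsequence
converges weakly in $H^1$, on bounded parts of the half-plane, to some
$v\in\HH_\infty$. The weight $|\zeta|^2$ controls the tails, so
$\int_{\Pi_k}(1+|\zeta|)|v_k-v|^2d\zeta\to0$. For smooth $v'(\zeta)$ of bounded
support, \eqref{sph} gives $L(v_k,v')\to\LL_\eta(v,v')$.

Choose a small circle $C_*$ about $\eta_*$ with no other pole of
$\LL_\eta^{-1}$ on it or inside it. We claim that $L_k^{-1}$ is uniformly
bounded on $C_*$ for large $k$. Otherwise, along a subsequence, there are
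$\eta_k\in C_*$ and $v_k$ with $\|v_k\|=1$ and $L_kv_k\to0$. The limit
satisfies $\LL_\eta v=0$, so $v=0$. Then \eqref{resc} with $v'=\overline v_k$
gives $\|v_k\|\to0$, which is absurd.

Next integrate by parts in \eqref{f} and put $\theta=s/\sqrt k$. For
$v\in\HH_k$ we get
$$
\e^{-1}k^{3/2}f(v)=\int_{|s|<\pi\sqrt k/2}v|_{y=0}\;\Phi_k(s,\eta)\,ds .
$$
Here $k\kappa\to s^2+\eta^2$ and $\cos^k\theta\to e^{-s^2/2}$. Hence $\Phi_k$
tends, locally uniformly, to $c_0$ times the density of $f_R$. Since
$\cos\theta\le e^{-\theta^2/2}$, we also have
$|\Phi_k|\le Ce^{-s^2/4}\cos^{n-2}\theta$. So the part $|\theta|>y_0$ of the
integral has exponentially small norm on $\HH_k$. By \eqref{osc} and the trace
theorem, these functionals are uniformly bounded. Their values on a sequence
$v_k\to v$ as above tend to $c_0f_R(v)$.

Apply this to the bounded sequence $v_k=\e^{-1}k^{3/2}L_k^{-1}f$, with
$\eta_k\to\eta$ on $C_*$. Its only possible limit is $c_0\LL_\eta^{-1}f_R$.
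Therefore
$$
\e^{-2}k^3f(L_k^{-1}f)\to c_0^2\,m_\infty(\eta)\qquad\text{uniformly on }C_* .
$$
By Lemma~\ref{model}, $\oint_{C_*}(\eta-\eta_*)^lm_\infty\,d\eta\ne0$ for some
integer $l\ge0$. Since $c_0\ne0$, the left side is not holomorphic inside $C_*$
for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3} in case b)]
By Lemmas~\ref{second} and \ref{pole}, the series
$\sum\e^jd^2\Lambda_j(h_0)[p_\e,p_\e]$ has radius of convergence
$O(k^{-1/2})$. But $p_\e$ is a polynomial in $\e$ with coefficients in $\XX$.
Under the hypothesis of Lemma~\ref{baire}, the radius would be at least $r_0$
for every $k$. So that hypothesis fails.
\end{proof}

\section{Concluding remarks}

It is remarked in \cite[\S\,9]{GI} that powers of $\ln\e$ arise when the ends
of the slit are parabolic only to leading order. By Theorem~\ref{th1}, for the
Neumann eigenvalues this can happen only if $\partial\omega_1$ is not a
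$C^\infty$ curve.

The proof in \S\,6 applies without change to the subspace of $H^1(M)$ defined
by the Dirichlet condition on $S$, on $\Gamma$, or on both. Hence the
eigenvalue series of \cite{GI1} for parabolic ends converges as well.

The condition $g>0$ was used in an essential way in \eqref{away}. Rims of zero
curvature and the Robin condition are not treated here. Theorem~\ref{th3} is a
generic statement, and does not characterize the individual profiles for which
the series converges.

\end{document}
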